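\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Hom}{Hom}

\title[Harmonic maps and affine coordinates]
{Harmonic maps into Grassmannians and affine coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagatomo \cite{Nag} extended a theorem of Takahashi \cite{Tak} by showing
that a map into a Grassmannian is harmonic exactly when the induced
sections of the quotient bundle have the zero property for the Laplacian.
We give a short, self-contained proof.
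The affine coordinates of the map are quotients of these sections,
and the criterion follows from the product rule at a single point.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to derive Nagatomo's characterization of harmonic
maps into Grassmannians from the product rule for the Laplacian.

The model for this characterization is the following form of the Theorem of
Takahashi. Here and below, $\Delta$ is the non-negative Laplacian.

\begin{thm}\cite{Tak}
A smooth map $f=(f_1,\dots,f_N)$ of a Riemannian manifold $M$ into the unit
sphere of $\mathbf R^N$ is harmonic precisely when $\Delta f=hf$ for some
function $h$ on $M$. In that case $h=|df|^2$.
\end{thm}

Our method can already be seen here.
Fix $x\in M$ and rotate the sphere so that $f(x)=(0,\dots,0,1)$.
The quotients $z_a=f_a/f_N$, $a<N$, express $f$ in a chart whose Christoffel
symbols vanish at the pole.
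So the tension field vanishes at $x$ if and only if $\Delta z_a(x)=0$ for all $a$.
But $f_a=z_af_N$, and at $x$ we have $z_a=0$, $f_N=1$ and $df_N=0$.
Hence $\Delta z_a(x)=\Delta f_a(x)$.
In other words, harmonicity says that a linear coordinate of $f$ which
vanishes at a point has vanishing Laplacian there.

Now let $W$ be a finite-dimensional real or complex vector space with a
scalar product, and give the Grassmannian $Gr_p(W)$ of $p$-planes its metric of
Fubini-Study type.
For a map $f:M\to Gr_p(W)$, the linear coordinates are replaced by the
sections $t_w$, $w\in W$, of the pull-back of the universal quotient bundle.

\begin{main}{\rm (Nagatomo \cite[Main Theorem 1]{Nag}; Theorem \ref{main} below)}
For a smooth map $f$ of a Riemannian manifold into $Gr_p(W)$,
the following are equivalent.
\begin{enumerate}
\item $f$ is harmonic.
\item For every $w\in W$, the section $\Delta t_w$ vanishes wherever $t_w$ does.
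\end{enumerate}
When they hold, the mean curvature operator $A$ of $f$ satisfies
$$
\Delta t_w=-At_w\quad (w\in W),\qquad |df|^2=-\trace A.
$$
\end{main}

The theorem is the starting point of Nagatomo's extension of the theory of
do Carmo and Wallach \cite{Nag,Nag2}.
The proof in \cite{Nag} first studies $Gr_p(W)$ as a homogeneous space.
It shows that the second fundamental forms of the two universal bundles are
parallel, computes the Hessians of the sections on $Gr_p(W)$,
and then transfers the result to $M$.

We bypass these steps by means of the identity
$$
t_u=-\sum_r z_r\,t_{v_r},
$$
which takes the place of $f_a=z_af_N$.
Here $u\in f(x)$, the $v_r$ form a basis of $f(x)^{\bot}$, and the $z_r$ are
affine coordinates of $f$ centred at $f(x)$.
With this identity the argument given above for the sphere applies unchanged.

In \S2 we set out the definitions and prove the one fact needed about the
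metric of $Gr_p(W)$.
In \S3 we prove the theorem, and we close by comparing the proof with earlier work.

\section{Preliminaries}

\subsection{The Laplacian and the tension field}
Throughout, $M$ is an $n$-dimensional Riemannian manifold and $e_1,\dots,e_n$
is an orthonormal basis of the tangent space at the point under consideration.
The Laplacian of a vector bundle with connection is
$\Delta t=-\sum_i(\nabla_{e_i}\nabla t)(e_i)$.
For a function $z$, the product rule reads
\begin{equation}\label{product}
\Delta(zt)=(\Delta z)\,t-2\sum_i dz(e_i)\,\nabla_{e_i}t+z\,\Delta t.
\end{equation}

A smooth map $f$ of $M$ into a Riemannian manifold is {\it harmonic} if its
tension field $\tau(f)=\sum_i(\nabla_{e_i}df)(e_i)$ is zero \cite{ES}.
In a chart of the target with Christoffel symbols $\Gamma^a_{bc}$,
this definition becomes
\begin{equation}\label{tension}
\tau(f)^a=-\Delta f^a+\sum_{i,b,c}\Gamma^a_{bc}(f)\,df^b(e_i)\,df^c(e_i).
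\end{equation}

\subsection{Affine charts of Grassmannians}
The real and complex cases are treated together.
Real planes may be taken with or without orientation.
We put $q=\dim W-p$.

The {\it affine chart} centred at $E\in Gr_p(W)$ assigns to
$\zeta\in\Hom(E,E^{\bot})$ its graph $\{u+\zeta u\mid u\in E\}$.
In the oriented case, the graph takes its orientation from $E$.
This chart identifies $T_EGr_p(W)$ with $\Hom(E,E^{\bot})$,
and the metric of Fubini-Study type is defined by
$$
|\zeta|^2=\trace\zeta\zeta^{\ast}.
$$
It is the tensor product metric on $E^{\ast}\otimes E^{\bot}$ used in \cite{Nag}.

\begin{lemma}\label{chart}
The Christoffel symbols of an affine chart vanish at its centre.
\end{lemma}
\begin{proof}
For every plane $E$, a linear isometry $\sigma$ of $W$ sends the graph of
$\zeta$ over $E$ to the graph of $\sigma\zeta\sigma^{-1}$ over $\sigma E$.
Hence $\sigma$ acts isometrically on $Gr_p(W)$.
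If $\sigma$ is $1$ on $E$ and $-1$ on $E^{\bot}$, it acts on the chart centred
at $E$ by $\zeta\mapsto-\zeta$.
So the coefficients of the metric are even functions of $\zeta$,
and their first derivatives vanish at $0$.
\end{proof}

\subsection{The induced bundles}
A smooth map $f:M\to Gr_p(W)$ splits the trivial bundle $M\times W$ as
$U\oplus V$, where $U_x=f(x)$ and $V_x=f(x)^{\bot}$.
These are the pull-backs of the tautological bundle and of the universal
quotient bundle.
We regard sections $s$ of $U$ and $t$ of $V$ as $W$-valued functions and
decompose their differentials:
$$
ds=\nabla s+Hs\in U\oplus V,\qquad dt=Kt+\nabla t\in U\oplus V.
$$
This defines the pull-back connections $\nabla$ and the second fundamental
forms $H$ and $K$, which are $1$-forms with values in $\Hom(U,V)$ and $\Hom(V,U)$.
Differentiating $(s,t)=0$ shows that $K_X=-H_X^{\ast}$.
The {\it mean curvature operator} of $f$ is the endomorphism
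$$
A=\sum_i H_{e_i}K_{e_i}
$$
of $V$.

Each constant vector $w\in W$ decomposes as $w=s_w+t_w$,
with $s_w$ a section of $U$ and $t_w$ a section of $V$.
The two components of the equation $dw=0$ are
\begin{equation}\label{first}
\nabla s_w=-Kt_w,\qquad \nabla t_w=-Hs_w.
\end{equation}

\section{Harmonic maps and the zero property}

\begin{defn}\cite{Nag}
We say that $W$ has the {\it zero property} for the Laplacian if,
for all $w\in W$ and $x\in M$, $t_w(x)=0$ implies $\Delta t_w(x)=0$.
\end{defn}

\begin{thm}\label{main}
For a smooth map $f:M\to Gr_p(W)$, the following are equivalent.
\begin{enumerate}
\item $f$ is harmonic.
\item $W$ has the zero property for the Laplacian.
\end{enumerate}
When they hold, $\Delta t_w=-At_w$ for all $w\in W$, and $|df|^2=-\trace A$.
\end{thm}

\begin{proof}
Fix $x\in M$ and put $E=f(x)$.

First let $v\in E^{\bot}$, so that $s_v(x)=0$ and $t_v(x)=v$.
Then $\nabla t_v=-Hs_v$ vanishes at $x$.
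When we differentiate it there, the derivative of $H$ is multiplied by
$s_v(x)=0$ and drops out. By \eqref{first}, at $x$,
\begin{equation}\label{normal}
\nabla t_v=0,\qquad
\Delta t_v=\sum_iH_{e_i}\nabla_{e_i}s_v=-Av.
\end{equation}

Next let $u\in E$.
For $y$ near $x$, the plane $f(y)$ is the graph of a linear map
$Z(y):E\to E^{\bot}$, with $Z(x)=0$.
By \eqref{tension} and Lemma \ref{chart}, $\tau(f)=-\Delta Z$ at $x$.
Write $Zu=\sum_rz_rv_r$ in a basis $v_1,\dots,v_q$ of $E^{\bot}$.
The vector $u+Z(y)u$ lies in $U_y$, so its component in $V_y$ is zero. That is,
\begin{equation}\label{key}
t_u=-\sum_rz_r\,t_{v_r}.
\end{equation}
At $x$ we have $z_r=0$, $t_{v_r}=v_r$ and $\nabla t_{v_r}=0$.
The product rule \eqref{product} therefore gives, at $x$,
\begin{equation}\label{tangent}
\Delta t_u=-(\Delta Z)u=\tau(f)u.
\end{equation}

The sections $t_w$ that vanish at $x$ are exactly the $t_u$ with $u\in E$.
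Since $x$ is arbitrary, \eqref{tangent} proves that (1) and (2) are equivalent.
If $\tau(f)=0$, then adding \eqref{normal} and \eqref{tangent} for $w=u+v$ gives
$\Delta t_w(x)=-Av=-At_w(x)$.

Finally, \eqref{first} and \eqref{key} give
$H_Xu=-\nabla_Xt_u=dZ(X)u=df(X)u$ for $X\in T_xM$. Hence
$$
-\trace A=\sum_i\trace H_{e_i}H_{e_i}^{\ast}=\sum_i|df(e_i)|^2=|df|^2.
\qedhere
$$
\end{proof}

\begin{rem}
The proof is pointwise, so $M$ need not be compact or orientable,
and $w\mapsto t_w$ need not be injective.
If the metric of $Gr_p(W)$ is multiplied by a constant $c>0$,
the only change is that $|df|^2=-c\,\trace A$.
\end{rem}

The two companion results \cite[Theorems 3.6 and 3.7]{Nag} follow at once.

\begin{cor}
Let $f:M\to Gr_p(W)$ be a smooth map and $h$ a function on $M$.
The following are equivalent.
\begin{enumerate}
\item $f$ is harmonic and $A=-h\,Id_V$.
\item $\Delta t_w=ht_w$ for all $w\in W$.
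\end{enumerate}
When they hold, $|df|^2=qh$.
If in addition $f$ is an isometric immersion, then it is minimal and $h=n/q$.
\end{cor}
\begin{proof}
By Theorem \ref{main}, (1) implies (2).
Condition (2) implies the zero property, so $f$ is harmonic and $At_w=-ht_w$.
The $t_w$ span every fibre of $V$, which gives (1).
Taking the trace gives $|df|^2=qh$.
For an isometric immersion, $|df|^2=n$ and $\tau(f)$ is the trace of the
second fundamental form of the immersion.
\end{proof}

\subsection{Comparison with earlier arguments}
The theorem and the notions in its statement are Nagatomo's.
So are the formulas \eqref{first}, which are the pull-backs of
\cite[Proposition 2.4]{Nag}.
Together, \eqref{normal} and \eqref{tangent} recover his identity
\cite[(3.1)]{Nag}.
He obtains that identity from the parallelism of $H$ and $K$ on $Gr_p(W)$.
This in turn rests on identifying the Levi-Civita connection with the
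connection induced by the two universal bundles.
The proof above uses neither fact, and no derivative of $H$ or $K$ is computed.
Our comparison is with the text \cite{Nag}; we have not examined the proof as
it appears in the revised version \cite{Nag2}.

The harmonic map equation for Grassmannians is also familiar from sigma models.
Written in an orthonormal frame of $V$, the equation $\Delta t_w=-At_w$ is the
gauge-covariant field equation of that theory, and in terms of the orthogonal
projection $P$ onto $V$ the field equation is $[P,\Delta P]=0$;
see \cite{Zak} and \cite[(2.2)]{FHS}.
The theorem can be deduced from these forms as well.
One must then first establish them, by a constrained variation or by immersing
$Gr_p(W)$ isometrically in the space of Hermitian operators and finding its
tangent spaces.
One must also express $\Delta t_w$ through second derivatives of the frame or of $P$.

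Affine charts and the reflection in Lemma \ref{chart}, which is Cartan's
geodesic symmetry, are classical.
For a flat domain, the full field equation in such a chart is given by
Fujii, Homma and Suzuki \cite[(2.7)]{FHS}.
We need only its value at the centre, which the reflection supplies without
calculation.
The contribution of this note is to join that value to the zero property through
\eqref{key}.
The equivalence of (1) and (2) in Theorem \ref{main} then requires just one
fact about the connection of $V$: the sections $t_v$, $v\in f(x)^{\bot}$,
have zero covariant derivative at $x$.

\end{document}
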